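\documentclass{lmcs}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}
\newcommand*\N{\mathbb{N}}
\newcommand*\sT{\mathsf{T}}
\newcommand*\sB{\mathsf{B}}
\newcommand*\sF{\mathsf{F}_{\iota}}
\newcommand*\br{\mathtt{br}}
\newcommand*\iter{\mathtt{it}}
\newcommand*\zero{\mathtt{z}}
\newcommand*\suc{\mathtt{s}}
\newcommand*\bind{\mathtt{bind}}
\newcommand*\lev{\mathrm{lev}}
\newcommand*\cut{{\upharpoonright}}
\newcommand*\sem[1]{\llbracket#1\rrbracket}
\newcommand*\Ty{\mathcal{T}}
\newcommand*\Nor{\mathcal{N}}
\newcommand*\Fam{\mathcal{K}}

\begin{document}
\title[System F through Spector's bar recursion]{A conversion-preserving interpretation of system F through Spector's bar recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymorphism, system F, bar recursion, labelled reduction, higher-type definability}

\begin{abstract}
Blot gave a compositional translation of system F into a simply-typed total language with the BBC functional. His translation computes weak head normal forms. It leaves open whether bar recursion can reproduce the equations of system F, or the functionals that system F defines at higher types. We answer both questions using only Spector's original bar recursion. First, we give a compositional translation of the whole of system F under which two terms are $\beta$-convertible if and only if their images are extensionally equal. It sends every type to $\N\to\N$. This level cannot be lowered, and no translation into a total simply-typed extension of system T can preserve $\beta$-conversion together with function types, abstraction and application. Second, every functional of finite type definable in system F is bar recursive. These functionals are exactly those obtained from system T by bar recursion over natural numbers with a closed bar recursive stopping functional.
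\end{abstract}
\maketitle

\section{Introduction}
Girard's system F~\cite{Girard,Reynolds74} and Spector's extension of system T with bar recursion~\cite{Spector} define the same functions on natural numbers, namely the provably total functions of second-order arithmetic. This coincidence says little about programs of other types. Indeed, Barendsen and Bezem found a bar recursive functional of level three that system F does not define~\cite{BarendsenBezem}.

The closest work to ours is Blot's translation of system F into a simply-typed total language~\cite{Blot}. It realizes the normalization proof of each term with a version of the BBC functional~\cite{BBC}. The resulting program bounds the length of the weak head reduction of the term, and so computes its weak head normal form. The translation is compositional, but it is not shown to preserve any equation between terms, and only a number is extracted from it. Blot raises the prospect of a more direct translation, and he later interpreted second-order elimination directly with update recursion~\cite{BlotUpdate}. Our target is Spector's operator, which is strictly weaker than the usual BBC functional on the continuous functionals~\cite{BergerOliva,Powell}.

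Our first result (theorem~\ref{Main}) is a compositional translation of system F that preserves and reflects $\beta$-conversion. Every type becomes $\N\to\N$, and the full normal form of a closed term can be read from its image. The natural idea is to represent a term by its normal form, together with a function that bounds normalization in a fragment of system F containing it. The difficulty is that the target is total. The translated programs must satisfy their equations on all inputs, including those that contain a wrong bound, and a wrong bound may be detected only after part of the output has been produced. We interpret such inputs as terms with a finite amount of fuel, using the labels of Hyland and Wadsworth~\cite{Hyland,Wadsworth}. We measure the strength of a labelled term by treating finite labels as casts, in the manner of gradual typing~\cite{SiekTaha}.

This translation does not send function types to function types, and our second result (theorem~\ref{NoDirect}) shows that this is unavoidable. No translation that commutes with function types, abstraction and application can preserve $\beta$-conversion, whichever total recursion operators the target contains. In this sense a direct translation does not exist. The proof uses the type from Reynolds' theorem that polymorphism is not set-theoretic~\cite{Reynolds84,ReynoldsPlotkin}, but needs neither equalizers nor subsets as types.

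Our third result (theorem~\ref{Image}) concerns closed terms of simple type, which may use polymorphism internally without restriction. Each of them can be translated to a bar recursive term of the same type that denotes the same functional. We know of no earlier proof of this inclusion above level two. We also determine the image: it is enough to use one bar recursion over natural numbers whose stopping functional is closed, and every such recursion is definable in system F. The last statement extends to system F the lowest-type case of Schwichtenberg's closure theorem for system T~\cite{Schwichtenberg}. Our proof of it adapts ideas of Escard\'o~\cite{Escardo}, Oliva and Steila~\cite{OlivaSteila} and Xu~\cite{Xu}.

Two limitations should be stated. The equations of theorem~\ref{Main} hold extensionally, and we do not know whether some translation can obtain them by reduction in the target. They also concern $\beta$-conversion only, and we leave the case of $\beta\eta$-conversion open.

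\section{A simply-typed language with Spector's bar recursion}
This section fixes the target of our translations and recalls the results of proof theory on which they depend.

\subsection{Syntax and semantics}
Simple types are built with $\to$ from the type $\iota$ of natural numbers. Their level is given by $\lev(\iota)=0$ and $\lev(\sigma\to\tau)=\max(\lev(\sigma)+1,\lev(\tau))$. System $\sT$ is the simply-typed $\lambda$-calculus with zero $\zero$, successor $\suc$ and iterators of type $\sigma\to(\sigma\to\sigma)\to\iota\to\sigma$. The numeral for $n$ is $\underline n$.

If $s$ is a finite sequence, then $|s|$ is its length, $s*x$ its extension by $x$, and $\hat s$ its infinite extension by zeros. We write $\bar\alpha n$ for the first $n$ values of $\alpha$. Finite sequences of numbers are coded by numbers. System $\sB$ extends $\sT$ with constants $\br_{\sigma,\tau}$, for sequences of elements of $\sigma$ and results in $\tau$, such that:
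\begin{equation*}
\br\,Y\,G\,H\,s=\begin{cases}G\,s&\text{if }Y\,\hat s<|s|\\H\,s\,(\lambda x.\br\,Y\,G\,H\,(s*x))&\text{otherwise}\end{cases}
\end{equation*}
We call $Y$ the stopping functional.

We present system F in Church style, with types $X$, $A\to B$, $\forall X\,A$ and terms $x$, $\lambda x.M$, $M\,N$, $\Lambda X.M$, $M\,B$. Each variable has a declared type, and there are infinitely many variables of each type. System $\sF$ adds $\iota$, $\zero$, $\suc$ and an iterator $\iter:\forall X\,(X\to(X\to X)\to\iota\to X)$, so it contains $\sT$. A pure term whose type is a simple type over the Church numerals gives a term of $\sF$ through the usual coercions.

A \emph{model} of one of these calculi, or of their union, is an extensional model of $\beta\eta$-conversion and of the equations of its constants in which $\iota$ is interpreted as $\N$. The Kleene--Kreisel continuous functionals form a model of $\sB$~\cite{Scarpellini}, and partial equivalence relations on Kleene's second algebra extend it to $\sF$. We write $M\approx N$ if $M$ and $N$ are equal in every model. Closed terms of type $\iota$ in $\sB$ or $\sF$ reduce to numerals~\cite{Tait,Girard}, so their values do not depend on the model.

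\subsection{Extraction from proofs}
By \emph{analysis} we mean classical second-order arithmetic with full comprehension and dependent choice. Our translations use the following theorem of Spector, extended to dependent choice by Howard; see also~\cite[chapter~11]{Kohlenbach}.
\begin{thm}[\cite{Spector,Howard}]\label{Spector}
Let $x$ range over numbers or over functions from $\N$ to $\N$, and let $R$ be primitive recursive. From a proof of $\forall x\,\exists n\,R(x,n)$ in analysis one can compute a closed term $Y$ of $\sB$ such that $R(x,Y\,x)$ holds for all $x$ in every model.
\end{thm}
In section~\ref{Back}, and only there, we need the comparison of Spector and Girard relativized to a function parameter:
\begin{thm}\label{LevelTwo}
Every functional from $\N^\N$ to $\N$ that is definable in $\sB$ is definable in $\sF$.
\end{thm}
This is a combination of known results. The interpretation of a fixed term $Y$ in the continuous functionals can be carried out in analysis~\cite{Scarpellini},~\cite[section~2.9]{Troelstra}. It gives a primitive recursive $\gamma$ such that analysis proves $\forall\alpha\,\exists n\,\gamma(\bar\alpha n)>0$, and such that $Y\alpha=\gamma(\bar\alpha n)-1$ for the least such $n$. Dependent choice can be eliminated from proofs of $\Pi^1_1$ sentences~\cite[section~VII.6]{Simpson}, and Friedman's translation makes the proof intuitionistic~\cite{Friedman}. Girard's extraction~\cite[chapter~15]{GLT}, with $\alpha$ as a free function symbol, gives a term of $\sF$ that computes a suitable $n$ from $\alpha$. A bounded search then defines $Y$.

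\section{Normalization of labelled system F}
We extend system F with labels that limit reduction, and we stratify the extension by a rank. We then prove in analysis that the terms of any fixed rank normalize.

\subsection{Terms and labels}
A \emph{labelled term} is a well-typed term of system F with a label in $\N\cup\{\infty\}$ at each node. Types carry no labels. Erasing the labels gives the \emph{skeleton} of the term. We identify ordinary terms, which we call \emph{plain}, with the terms whose labels are all $\infty$. Terms are taken up to $\alpha$-conversion and have fixed numerical codes.

We write $M^k$ for the result of replacing the label $j$ at the root of $M$ with $\min(j,k)$. A term former written without exponent has label $\infty$. Substitution is defined by $x^k[N/x]=N^k$. The \emph{truncation} $M\cut t$ replaces every label $j$ of $M$ with $\min(j,t)$. The reduction rules apply in any context, for $k\geq1$ and with $\infty-1=\infty$:
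\begin{align*}
\bigl((\lambda x.M)^k\,N\bigr)^j&\to\bigl(M[N^{k-1}/x]\bigr)^{\min(j,k-1)}\\
\bigl((\Lambda X.M)^k\,B\bigr)^j&\to\bigl(M[B/X]\bigr)^{\min(j,k-1)}
\end{align*}
The label $k$ is the \emph{degree} of the redex. An abstraction with label $0$ never forms a redex. On plain terms these rules are ordinary $\beta$-reduction. Parts (1) and (3) below are standard for labelled calculi~\cite[section~14.1]{Barendregt}.
\begin{lem}\label{Labels}\leavevmode
\begin{enumerate}
\item Every labelled term has a unique normal form.
\item Suppose that $M\cut t=M'\cut t$ and that $M$ reduces to $N$ in $\ell<t$ steps. Then $M'$ reduces in $\ell$ steps to some $N'$ with $N\cut(t-\ell)=N'\cut(t-\ell)$, and $N'$ is normal if $N$ is.
\item A term, typed or not, all of whose redexes have finite degree has a normal form.
\end{enumerate}
\end{lem}
\begin{proof}\leavevmode
\begin{enumerate}
\item Reduction commutes with substitution and with lowering the root label, and two distinct redexes are disjoint or nested. Hence reduction is locally confluent. Each step is a $\beta$-step on skeletons, so reduction terminates by Girard's theorem. We conclude by Newman's lemma.
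\item The positions of the redexes depend only on the truncation at $1$. Each label of a reduct is a minimum of old labels and possibly of $k-1$. One step therefore lowers by at most one the level up to which the labels agree.
\item Contracting a redex of degree $k$ does not change the degrees of residuals. A new redex appears only where a copy of $N^{k-1}$ or the contractum is in function position, so its degree is at most $k-1$. We repeatedly contract a redex of maximal degree that contains no other redex of that degree. Each step decreases the maximal degree, or keeps it and decreases the number of redexes that have it.\qedhere
\end{enumerate}
\end{proof}

\subsection{Views and ranks}
Let $D$ be a new type constant. We define $\Ty_m$ as the least set containing $D$, the type variables, and $C[A_1/X_1,\ldots,A_r/X_r]$ whenever $C$ has size at most $m$, its free variables are $X_1,\ldots,X_r$, and $A_1,\ldots,A_r\in\Ty_m$. The sets $\Ty_m$ increase with $m$ and every type belongs to one of them. Each is closed under substitution of its own elements for variables. Membership is primitive recursive, since the $A_i$ can be taken to be proper subexpressions.

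A \emph{view} of a type is obtained by replacing some of its subexpressions with $D$. If $A'$ and $B'$ are views of $A$ and $B$, then $A'[B'/X]$ is a view of $A[B/X]$.
\begin{defi}
Let $m\geq0$ and $t\geq1$. Judgements $\Gamma\vdash_{m,t}M:A'$, where $\Gamma$ gives each free variable a view of its type and $A'$ is a view of the type of $M$, are derived as follows:
\begin{itemize}
\item $x^j$ has the view $\Gamma(x)$;
\item $(\lambda x.M)^j$ has the view $A'\to B'$ if $M$ has the view $B'$ when $x$ is given the view $A'$;
\item $(M\,N)^j$ has the view $B'$ if $M$ has a view $A'\to B'$ and $N$ has the view $A'$;
\item $(\Lambda X.M)^j$ has the view $\forall X\,A'$ if $M$ has the view $A'$;
\item $(M\,B)^j$ has the view $A'[B'/X]$ if $M$ has the view $\forall X\,A'$ and $B'\in\Ty_m$ is a view of $B$;
\item (cast) if the root label of $M$ is less than $t$ and $M$ has some view, then $M$ has every view of its type.
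\end{itemize}
The \emph{rank} $\rho_t(M)$ is the least $m$ such that $M$ has its actual type when its free variables are given their actual types.
\end{defi}
The rank is at most the largest size of a type argument in $M$. It depends only on $M\cut t$. It is primitive recursive because each type has finitely many views.
\begin{lem}\label{Rank}\leavevmode
\begin{enumerate}
\item $\rho_t(M[N_1/x_1,\ldots,N_n/x_n])\leq\max(\rho_t(M),\rho_t(N_1),\ldots,\rho_t(N_n))$.
\item If $M\to M'$ then $\rho_t(M')\leq\rho_t(M)$.
\item If all labels of $M$ are less than $t$ then $\rho_t(M)=0$.
\end{enumerate}
\end{lem}
\begin{proof}\leavevmode
\begin{enumerate}
\item Lowering a label preserves derivations. By induction on derivations, judgements are therefore stable under replacing a variable by a term with the same view. A cast on $x^j$ becomes a cast on $N^j$.
\item Judgements are also stable under substituting $B$ for $X$ in the term and a view $B'\in\Ty_m$ of $B$ for $X$ in the views, by closure of $\Ty_m$ under substitution. We show that a contractum has every view of its redex.

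Consider $((\lambda x.M)^k\,N)^j$. The abstraction rule gives a view $A_1\to B_1$, and the application rule uses a view $A_2\to B_2$ with $N:A_2$. These two views are equal unless $k<t$, in which case casts are available at label $k-1$. In both cases $N^{k-1}:A_1$, so $M[N^{k-1}/x]:B_1$ and $(M[N^{k-1}/x])^{k-1}:B_2$. A final cast on the redex requires $j<t$, and is then available on the contractum.

For $((\Lambda X.M)^k\,B)^j$ the two views are $\forall X\,A_1$ and $\forall X\,A_2$, again equal unless $k<t$. We get $M[B/X]:A_1[B'/X]$, hence $(M[B/X])^{k-1}:A_2[B'/X]$, and we conclude in the same way.
\item By induction, every subterm has every view of its type with $m=0$. For an application we use the views $D\to D$ and $D$. For a type application we use $\forall X\,D$ and $B'=D$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The normalization theorem}
Consider the finitely many labelled terms $M$ whose skeleton has code at most $t$, whose labels are in $\{0,\ldots,t-1,\infty\}$, and which satisfy $\rho_t(M)\leq m$. Let $b_m(t)$ be the least $\ell$ such that each of them has a reduction to normal form of length at most $\ell$. This number is nondecreasing in $m$. The relation $b_m(t)\leq\ell$ is primitive recursive in $m$, $t$ and $\ell$.
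\begin{thm}\label{Bound}
For each $m$, the function $b_m$ is defined by a closed term of $\sB$ that can be computed from $m$.
\end{thm}
\begin{proof}
By theorem~\ref{Spector} it suffices to prove in analysis, for fixed $m$, that every term with a view in $\vdash_{m,t}$ has a normal form. We use reducibility candidates in the style of~\cite{Krivine}. We erase type annotations and replace each type argument with a dummy $\bullet$, which does not affect reduction, and we work with all untyped labelled terms.

Let $\Nor$ be the set of terms with a normal form. A normal term is \emph{inert} unless it is an abstraction of either kind with label $\infty$. Let $\Nor_0$ be the set of terms that reduce to an inert term. We have:
\begin{itemize}
\item[(a)] $\Nor_0$ contains the variables, and contains $P^k$ if $P\in\Nor$ and $k$ is finite;
\item[(b)] if $P\in\Nor_0$ and $Q\in\Nor$, then $P\,Q$ and $P\,\bullet$ are in $\Nor_0$.
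\end{itemize}
The first fact is clear. For the second we may assume that $P$ is inert and $Q$ is normal. The application is then either inert or has exactly one redex, at its root and of finite degree. In the latter case it normalizes by lemma~\ref{Labels}(3). Its root label is finite after one step and never increases, so the normal form is inert.

A \emph{candidate} is a set $K$ with $\Nor_0\subseteq K\subseteq\Nor$ such that $P\to P'\in K$ implies $P\in K$. Given a nonempty family $\Fam$ of candidates and a valuation $\xi$ in $\Fam$, we put $\sem X_\xi=\xi(X)$, $\sem D_\xi=\Nor$ and:
\begin{align*}
\sem{A\to B}_\xi&=\{P\in\Nor\mid\forall Q\in\sem A_\xi,\ P\,Q\in\sem B_\xi\}\\
\sem{\forall X\,A}_\xi&=\{P\in\Nor\mid\forall K\in\Fam,\ P\,\bullet\in\sem A_{\xi,X\mapsto K}\}
\end{align*}
These sets are candidates by (b). When $\Fam$ is the family of all candidates we call this the full interpretation. It is given by a separate formula for each type. When $\Fam$ is countable and coded by one set, analysis defines $\sem A_\xi$ for all $A$ at once by recursion on $A$.

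Up to renaming, there are finitely many types $C$ of size at most $m$. By the L\"owenheim--Skolem construction, which uses dependent choice, there is a countable family $\Fam$ containing $\Nor$ such that for all these $C$ and all $\xi$ in $\Fam$:
\begin{itemize}
\item the full interpretation of $C$ at $\xi$ belongs to $\Fam$;
\item if a term lies outside the full interpretation of $C$ at $\xi,X\mapsto K$ for some candidate $K$, then it does so for some $K\in\Fam$.
\end{itemize}
From now on we interpret types over this family. By induction on $C$, the interpretation of such a $C$ agrees with the full one, so it belongs to $\Fam$. The usual identity $\sem{A[B/X]}_\xi=\sem A_{\xi,X\mapsto\sem B_\xi}$ and its simultaneous version hold when the substituted types have their interpretations in $\Fam$. Induction on the generation of $\Ty_m$ now gives $\sem B_\xi\in\Fam$ for every $B\in\Ty_m$.

We claim that if $\Gamma\vdash_{m,t}M:A'$ and $\theta(x)\in\sem{\Gamma(x)}_\xi$ for all $x$, then $M\theta\in\sem{A'}_\xi$. We argue by induction on $M$, and first take its root label to be $\infty$, so that no cast applies there:
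\begin{itemize}
\item The cases of a variable and of an application are immediate.
\item For $\lambda x.N$, the term $(\lambda x.N)\theta\,Q$ reduces to $N\theta[Q/x]$, to which the induction hypothesis applies. Taking $Q=x$ also shows that $(\lambda x.N)\theta\in\Nor$. Type abstraction is treated in the same way.
\item For a type application we instantiate $K$ with $\sem{B'}_\xi$, which is in $\Fam$.
\end{itemize}
If the root label is a finite $j$, write $M=M_0^j$ where $M_0$ has root label $\infty$. The cases above, applied to the last rule before the casts, give $M_0\theta\in\Nor$. Then $M\theta\in\Nor_0$ by (a), so $M\theta$ lies in every candidate. This proves the claim. Taking the identity for $\theta$ gives $M\in\Nor$.
\end{proof}

\section{The translation}
Normal labelled terms form an algebra for system F: a plain term $M$ with free variables among $x_1,\ldots,x_n$ acts by
\begin{equation*}
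[M](u_1,\ldots,u_n)=\text{the normal form of }M[u_1/x_1,\ldots,u_n/x_n]
\end{equation*}
We represent this algebra by functions on $\N$ in such a way that its operations are definable in $\sB$. We then arrange that every function on $\N$ represents something. All the functionals in this section are primitive recursive in finitely many of the $b_m$. They therefore have their standard meaning in every model, and it suffices to check their equations on $\N^\N$.

\subsection{Codes}
The \emph{code} of a normal labelled term $u$ is the sequence $c_u$ defined for $t\geq1$ by:
\begin{equation*}
c_u(t)=\bigl\langle u\cut t,\ b_{\rho_t(u)}(t)\bigr\rangle
\end{equation*}
It determines $u$. No finite part of a code shows that a label is infinite, but the next lemma computes normal forms without this information.
\begin{lem}\label{Operations}
From a plain term $M$ one can compute a term of $\sB$ that maps $c_{u_1},\ldots,c_{u_n}$ to the code of $[M](u_1,\ldots,u_n)$, for all normal labelled terms $u_i$ of the appropriate types.
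\end{lem}
\begin{proof}
Let $m$ bound the sizes of the type arguments of $M$. Let $w_0=M[u_1/x_1,\ldots,u_n/x_n]$ and let $w$ be its normal form. From $b_m$ and the entries $c_{u_i}(t)$ we obtain $w_0\cut t$ and the number:
\begin{equation*}
L(t)=\max\bigl(b_m(t),b_{\rho_t(u_1)}(t),\ldots,b_{\rho_t(u_n)}(t)\bigr)
\end{equation*}
Lemma~\ref{Rank} gives $b_{\rho_t(w)}(t)\leq b_{\rho_t(w_0)}(t)\leq L(t)$. To compute $c_w(s)$ it is therefore enough to compute $w\cut s$. This truncation determines $\rho_s(w)$, and the second component is then found by a search bounded by $L(s)$.

Let $t_0\geq1$ bound the code of the skeleton of $w_0$, and put $t_{i+1}=t_i+L(t_i)+s$. If $w_0$ has $p$ nodes, then one of the intervals $[t_i,t_{i+1})$ with $i\leq p$ contains no label of $w_0$. We find such an $i$ by inspecting $w_0\cut t_{p+1}$. Let $w'_0$ be $w_0$ with every label at least $t_i$ replaced by $\infty$. Then:
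\begin{equation*}
w'_0\cut t_{i+1}=w_0\cut t_{i+1}\qquad\rho_{t_i}(w'_0)=\rho_{t_i}(w_0)
\end{equation*}
By definition of the bounds, $w'_0$ reaches its normal form $w'$ in at most $L(t_i)$ steps, so we find $w'$ by a bounded search. Since $t_{i+1}-L(t_i)\geq s$, lemma~\ref{Labels}(2) gives $w\cut s=w'\cut s$.

This procedure is primitive recursive in the input codes and in $b_m$, which is definable by theorem~\ref{Bound}.
\end{proof}

\subsection{Representing every function}
Codes form a proper subset of $\N^\N$. A retraction onto this subset would not suffice, because a variable must be translated as the identity on all of $\N^\N$. We pass to sequences of terms in order to obtain a bijection.
\begin{lem}\label{Bijection}
For each type $A$ there is a bijection $h_A$ from $\N^\N$ to the set of infinite sequences of codes of normal labelled terms of type $A$. Both $h_A$ and its inverse are primitive recursive in $b_0$, uniformly in $A$.
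\end{lem}
\begin{proof}
A finite sequence $\langle v_1,n_1\rangle,\ldots,\langle v_t,n_t\rangle$ is an initial segment of a code if and only if $v_t$ is a normal term of type $A$ with labels at most $t$, and $v_i=v_t\cut i$ and $n_i=b_{\rho_i(v_t)}(i)$ for all $i\leq t$. This condition is primitive recursive. An infinite sequence all of whose initial segments satisfy it is a code, namely that of the term whose labels are the limits of those of the $v_t$. By lemma~\ref{Rank}(3), each such segment can be continued with $\langle v_t,b_0(t+1)\rangle$.

We interleave a sequence of codes $(c_{u_l})_{l\in\N}$ into one sequence whose $n$-th entry is the tuple $\langle c_{u_0}(n+1),c_{u_1}(n),\ldots,c_{u_n}(1)\rangle$. The sequences so obtained are exactly the infinite branches of a primitive recursive tree.

Each node has infinitely many children, which we can exhibit using $b_0$. We continue the codes already started in the way described above, and we start the next one with $\langle x^0,b_0(1)\rangle$, where $x$ is any variable of type $A$. This bounds the $j$-th child in increasing order, which can then be found by search. Let $h_A(\alpha)$ be the branch that takes the $\alpha(n)$-th child at depth $n$. Its inverse counts, at each depth, the children smaller than the one taken.
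\end{proof}

\subsection{Interpreting system F}
Given $x_1:A_1,\ldots,x_n:A_n\vdash M:B$, we define a term $M^*:\iota\to\iota$ of $\sB$ with free variables $x_i:\iota\to\iota$ as follows. It applies $h_{A_i}$ to each $x_i$, applies the term of lemma~\ref{Operations} to the resulting sequences coordinate by coordinate, and applies $h_B^{-1}$.
\begin{thm}\label{Main}
The translation $M\mapsto M^*$ from system F to $\sB$ is computable and has the following properties.
\begin{enumerate}
\item $x^*\approx x$ and $(M[N/x])^*\approx M^*[N^*/x]$.
\item For terms of the same type in the same context, $M^*\approx N^*$ if and only if $M=_\beta N$.
\item For each type $A$ there is a closed term $\mathtt{read}_A$ of $\sB$ such that, for every closed $M:A$, $\mathtt{read}_A\,M^*$ evaluates to the numerical code of the $\beta$-normal form of $M$.
\item Up to $\approx$, the translation is defined by induction on typing derivations. Each rule is translated by a context of $\sB$ that depends only on the types and variables in its judgements.
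\end{enumerate}
\end{thm}
\begin{proof}
By lemma~\ref{Bijection}, an equation between translations holds if and only if the corresponding equation between operations holds on all normal labelled terms.
\begin{enumerate}
\item The operation $[x]$ is a projection. Uniqueness of normal forms gives $[M[N/x]](\vec u)=[M](\vec u,[N](\vec u))$.
\item If $M=_\beta N$ then $M[\vec u/\vec x]$ and $N[\vec u/\vec x]$ are convertible labelled terms, so $[M]=[N]$. Conversely, applying $[M]$ and $[N]$ to the plain variables $\vec x$ gives the $\beta$-normal forms of $M$ and $N$.
\item We take the skeleton in the first entry of the first code of $h_A(M^*)$.
\item Applications and type applications are substitution instances of $y\,x$ and $y\,B$, so (1) applies to them. For abstractions we have:
\begin{equation*}
[\lambda x.M](\vec u)=\lambda y.[M](\vec u,y)\qquad[\Lambda X.M](\vec u)=\pi\bigl(\Lambda X.[M](\pi\vec u)\bigr)
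\end{equation*}
Here $y$ is a fresh variable and $\pi$ exchanges $X$ with a fresh type variable. Freshness refers to the judgement and to the skeletons of $\vec u$, which are available from their codes. The code of $y$ is computed from $b_0$. Renaming and abstraction do not increase $\rho_t$, so they act on codes by bounded search. We perform these steps in each coordinate, before and after one call to $M^*$.\qedhere
\end{enumerate}
\end{proof}

\section{Limits on translations}
We show that two features of theorem~\ref{Main} are forced: function types are not preserved, and the translated types are not of level zero.

\subsection{Retracts of a polymorphic type}
Fix a closed type $o$ of system F and put:
\begin{equation*}
\Theta A=(A\to o)\to o\qquad A_n=\Theta^n o\qquad U=\forall X\,\bigl((o\to X)\to(\Theta X\to X)\to X\bigr)
\end{equation*}
\begin{lem}\label{Retract}
For each $n$ there are closed terms $i_n:A_n\to U$ and $r_n:U\to A_n$ such that $\lambda x.r_n(i_n\,x)$ $\beta$-reduces to a simply-typed term over $o$ that is $\beta\eta$-equal to the identity in the simply-typed calculus.
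\end{lem}
\begin{proof}
For $f:A\to B$ let $\Theta f=\lambda uk.u(\lambda a.k(f\,a))$. This preserves identities and composition up to $\beta\eta$. Define $e_k:A_k\to A_{k+1}$ and $d_k:A_{k+1}\to A_k$ by:
\begin{equation*}
e_0=\lambda xk.k\,x\qquad d_0=\lambda u.u(\lambda x.x)\qquad e_{k+1}=\Theta e_k\qquad d_{k+1}=\Theta d_k
\end{equation*}
Then $d_k\circ e_k$ is the identity. For $k\leq n$ let $e_{k,n}=e_{n-1}\circ\cdots\circ e_k:A_k\to A_n$. Given variables $a:o\to X$ and $b:\Theta X\to X$, define $j_k:A_k\to X$ by $j_0=a$ and $j_{k+1}=b\circ\Theta j_k$. We put:
\begin{equation*}
i_n=\lambda x.\Lambda X.\lambda ab.j_n\,x\qquad r_n=\lambda p.p\,A_n\,e_{0,n}\,d_n
\end{equation*}
The term $r_n(i_n\,x)$ reduces to $j_n\,x$ with $A_n$, $e_{0,n}$ and $d_n$ substituted for $X$, $a$ and $b$, which is simply typed. After this substitution $j_k=e_{k,n}$ for all $k\leq n$, because for $k<n$:
\begin{equation*}
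d_n\circ\Theta e_{k,n}=d_n\circ e_{k+1,n+1}=d_n\circ e_n\circ e_{k+1,n}=e_{k+1,n}
\end{equation*}
In particular $j_n$ is the identity.
\end{proof}

\subsection{Direct translations}
Let $\mathsf L$ be an extension of $\sT$ by arbitrary simply-typed constants. A translation $(-)^\circ$ of the closed types of system F, and of the terms at these types, into $\mathsf L$ is \emph{direct} if:
\begin{equation*}
(A\to B)^\circ=A^\circ\to B^\circ\qquad x^\circ=x\qquad(\lambda x.M)^\circ=\lambda x.M^\circ\qquad(M\,N)^\circ=M^\circ N^\circ
\end{equation*}
Nothing is assumed about quantified types, type abstraction or type application.
\begin{thm}\label{NoDirect}
For every direct translation into $\mathsf L$ and every model of $\mathsf L$, there are $\beta$-convertible closed terms of system F whose translations differ in the model.
\end{thm}
\begin{proof}
Suppose not. A direct translation preserves the shape of simply-typed terms. Lemma~\ref{Retract} then shows that $r_n^\circ\circ i_n^\circ$ is the identity in the model, so $A_n^\circ$ is a retract of $U^\circ$.

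In a model of $\sT$, a type is a definable retract of any type of at least the same level~\cite[section~1.8]{Troelstra},~\cite[section~4.2]{LongleyNormann}. Since $\lev(A_n^\circ)\geq2n$, the type $U^\circ\to\iota$ is a retract of $A_n^\circ$ for large $n$, and hence of $U^\circ$. The model therefore contains a surjection $r:U^\circ\to(U^\circ\to\iota)$. If $r\,a=\lambda x.\suc(r\,x\,x)$, then $r\,a\,a=r\,a\,a+1$, a contradiction.
\end{proof}
The proof is unchanged in the presence of products and of base types definably isomorphic to $\iota$. It thus covers Blot's language, interpreted in the total continuous functionals.
\begin{prop}
No translation into $\sB$ that sends every type to $\iota$ satisfies properties (1) and (3) of theorem~\ref{Main}.
\end{prop}
\begin{proof}
Let $\mathit{Nat}$ be the type of Church numerals, and suppose that such a translation exists. Iterating the translation of the successor gives a function $\nu$, definable in $\sB$, such that $\nu(n)$ is the translation of a term with value $n$. Let $a(y,x)$ be the translation of $y\,x$, for $y:\mathit{Nat}\to\mathit{Nat}$ and $x:\mathit{Nat}$. Let $g(n)$ be one more than the value of the Church numeral read from $a(n,\nu(n))$, or $0$ if no numeral is read. This function is definable in $\sB$, so it is represented by a closed term $M$ of system F, by the theorems of Spector and Girard. If $e$ is the value of $M^*$, then $g(e)=g(e)+1$.
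\end{proof}

\section{Functionals of simple type}
Although no direct translation of all terms exists, closed terms of simple type can be translated without changing their type or their meaning. We associate with each such term a well-founded tree, which is essentially its nested sequential procedure~\cite{LongleyNormann}, and we evaluate the tree by bar recursion. We then prove a converse.

\subsection{Computation trees}
The evaluation contexts of $\sF$ are:
\begin{equation*}
E::=[\,]\mid E\,N\mid E\,B\mid\suc\,E\mid\iter\,B\,M\,N\,E
\end{equation*}
In this subsection, terms under evaluation have no free type variables and their free variables have simple types. A \emph{state} is such a term of type $\iota$. By the usual progress argument, each state has exactly one of the following forms, and we define its children accordingly:
\begin{itemize}
\item A numeral has no children.
\item A \emph{reducible} state is $E[(\lambda x.M)\,N]$, $E[(\Lambda X.M)\,B]$ or $E[\iter\,B\,M\,N\,\underline n]$. For every $i\in\N$, its $i$-th child is respectively $E[M[N/x]]$, $E[M[B/X]]$ or $E[N(\cdots(N\,M))]$ with $n$ copies of $N$.
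\item A \emph{call} is $E[x\,N_0\cdots N_{r-1}]$, where $x\,N_0\cdots N_{r-1}$ has type $\iota$. For $i<r$, its $i$-th child is $N_i\,\vec y$, where $\vec y$ are canonically chosen fresh variables that bring the type to $\iota$. Its $(r+n)$-th child is $E[\underline n]$.
\end{itemize}
Let $W$ be the set of states from which there is no infinite sequence of successive children. A state is in $W$ if and only if all its children are.
\begin{lem}\label{WellFounded}
For each closed term $M$ of $\sF$ of simple type, analysis proves that the state $M\,\vec x$ is in $W$.
\end{lem}
\begin{proof}
We use reducibility by orthogonality. A valuation $\xi$ gives each type variable a closed type $B$ and a set of evaluation contexts with hole of type $B$ and result of type $\iota$. We define sets $\|A\|_\xi$ of contexts and sets $|A|_\xi$ of terms, taking for $\|X\|_\xi$ the set given by $\xi$:
\begin{align*}
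|A|_\xi&=\{P\mid\forall E\in\|A\|_\xi,\ E[P]\in W\}\\
\|\iota\|_\xi&=\{E\mid\forall n,\ E[\underline n]\in W\}\\
\|A\to B\|_\xi&=\{E[[\,]\,N]\mid N\in|A|_\xi,\ E\in\|B\|_\xi\}\\
\|\forall X\,A\|_\xi&=\{E[[\,]\,B]\mid E\in\|A\|_{\xi,X\mapsto(B,S)}\text{ for some }B\text{ and }S\}
\end{align*}
By induction on its typing derivation, a term of type $A$ belongs to $|A|_\xi$ once its type variables are instantiated by $\xi$ and its variables by terms in the corresponding sets:
\begin{itemize}
\item Variables and applications are immediate. For both abstractions we use that a reducible state is in $W$ when its reduct is.
\item For an application to a type $B$ we take $S=\|B\|_\xi$, which exists by comprehension.
\item The case of $\zero$ is immediate. For $\suc$, if $E\in\|\iota\|$ then $E[\suc\,[\,]]\in\|\iota\|$.
\item For $\iter$, let $P\in|X|$, $N\in|X\to X|$ and $E\in\|X\|$. Every iterate $N(\cdots(N\,P))$ is in $|X|$, so $E[\iter\,B\,P\,N\,[\,]]\in\|\iota\|$.
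\end{itemize}

Next we prove by simultaneous induction on a simple type $\sigma$ that every variable of type $\sigma$ is in $|\sigma|$, and that $N\in|\sigma|$ implies $N\,\vec y\in W$. For the first statement, consider $E[x\,N_0\cdots N_{r-1}]$ with $E\in\|\iota\|$ and each $N_i$ in the set for its type. The children $E[\underline n]$ are in $W$ by the choice of $E$. The other children are in $W$ by the second statement at smaller types. The second statement follows from the first at smaller types, because $[\,]\in\|\iota\|$.

Applying the second statement to $M$ gives the result. Only finitely many types are involved, so the argument is a proof in analysis, which can be computed from $M$.
\end{proof}

\subsection{From system F to bar recursion}
\begin{lem}\label{Forward}
From a closed term $M:\sigma$ of $\sF$, with $\sigma$ simple, one can compute a type $\tau$, a closed term $t$ of $\sT$ and a closed term $Y$ of $\sB$ such that $M\approx t\,(\br_{\iota,\tau}\,Y)$.
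\end{lem}
\begin{proof}
Let $Q_s$ be the state reached from $M\,\vec x$ by taking the children listed in $s$, and let $S$ be the set of sequences for which it is defined. Both are primitive recursive. By lemma~\ref{WellFounded}, analysis proves $\forall\alpha\,\exists n\,(\bar\alpha n\notin S)$, and theorem~\ref{Spector} gives a closed term $Y$ with $\bar\alpha(Y\alpha)\notin S$. Since $S$ is closed under prefixes, $Y\hat s>|s|$ for all $s\in S$. The stopping condition therefore never holds on $S$.

The type of each free variable of each $Q_s$ is one of the finitely many subexpressions $\sigma_1,\ldots,\sigma_k$ of $\sigma$. After numbering the variables of each type, we represent an environment by a tuple $e$ of functions of types $\iota\to\sigma_1,\ldots,\iota\to\sigma_k$. We write $e(x)$ for lookup, and $e[\vec y]$ for the update that stores the arguments $\vec y$ at the variables with these names. Let $\tau$ be the curried type of functions from environments to $\iota$, and define:
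\begin{equation*}
H\,s\,f\,e=\begin{cases}
n&\text{if }Q_s=\underline n\\
f\,0\,e&\text{if }Q_s\text{ is reducible}\\
f\,\bigl(r+e(x)\,F_0\cdots F_{r-1}\bigr)\,e&\text{if }Q_s=E[x\,N_0\cdots N_{r-1}]\\
0&\text{if }s\notin S
\end{cases}
\end{equation*}
where $F_i=\lambda\vec y.f\,i\,e[\vec y]$ and $\vec y$ are the fresh variables of the $i$-th child. This is a term of $\sT$, because the case distinction and the names of the variables are primitive recursive in $s$ and $x$ has one of finitely many types. Let $G$ be constantly zero.

Fix a model. We show by induction on the well-founded tree $S$ that $\br\,Y\,G\,H\,s\,e$ is the value of $Q_s$ in the environment $e$. This is clear for numerals and reducible states. For a call, the induction hypothesis and extensionality show that $F_i$ is the value of $N_i$. Hence $n=e(x)\,F_0\cdots F_{r-1}$ is the value of $x\,N_0\cdots N_{r-1}$. The state then has the same value as $E[\underline n]$, which is its $(r+n)$-th child.

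It remains to take $t=\lambda b\,\vec x.b\,G\,H\,\langle\rangle\,e_0[\vec x]$, where $e_0$ is the zero environment.
\end{proof}

\subsection{From bar recursion to system F}\label{Back}
For the converse we run the stopping functional in continuation-passing style, and we unfold the bar recursion whenever it queries its argument. The translation is the monadic translation of system T~\cite{Xu}, extended so that each type variable carries its own sequencing operation.
\begin{lem}\label{Backward}
For every closed term $Y:(\iota\to\iota)\to\iota$ of $\sB$ and every simple type $\tau$, there is a closed term $\Phi$ of $\sF$ such that $\Phi\approx\br_{\iota,\tau}\,Y$.
\end{lem}
\begin{proof}
Theorem~\ref{LevelTwo} gives a term $Y'$ of $\sF$ with $Y'\hat s\approx Y\hat s$ for all $s$. Put $R=\iota\to\tau$ and $J=(\iota\to R)\to R$. We translate types by:
\begin{gather*}
\iota^\dagger=J\qquad X^\dagger=X\qquad(A\to B)^\dagger=A^\dagger\to B^\dagger\\
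(\forall X\,A)^\dagger=\forall X\,\bigl((J\to(\iota\to X)\to X)\to A^\dagger\bigr)
\end{gather*}
We define $\bind_A:J\to(\iota\to A^\dagger)\to A^\dagger$, using a variable $d_X$ for each type variable $X$:
\begin{align*}
\bind_X&=d_X&\bind_{A\to B}\,p\,f&=\lambda a.\bind_B\,p\,(\lambda n.f\,n\,a)\\
\bind_\iota\,p\,f&=\lambda k.p\,(\lambda n.f\,n\,k)&\bind_{\forall X A}\,p\,f&=\Lambda X.\lambda d_X.\bind_A\,p\,(\lambda n.f\,n\,X\,d_X)
\end{align*}
On terms, the translation commutes with variables, abstraction and application, and:
\begin{gather*}
(\Lambda X.M)^\dagger=\Lambda X.\lambda d_X.M^\dagger\qquad(M\,B)^\dagger=M^\dagger\,B^\dagger\,\bind_B\\
\zero^\dagger=\lambda k.k\,\zero\qquad\suc^\dagger=\lambda pk.p\,(\lambda n.k(\suc\,n))\qquad\iter^\dagger=\Lambda X.\lambda dxfp.d\,p\,(\iter\,X\,x\,f)
\end{gather*}
It commutes with substitution, where substituting $B$ for $X$ also substitutes $\bind_B$ for $d_X$. Moreover $\underline n^\dagger=\lambda k.k\,\underline n$ up to $\beta$.

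We now work in a fixed model. If $E$ has a hole of type $A$ and result type $\iota$, then:
\begin{equation}\label{Commute}
E^\dagger[\bind_A\,p\,f]=\bind_\iota\,p\,(\lambda n.E^\dagger[f\,n])
\end{equation}
This is proved by induction on $E$, removing the frame next to the hole. For an argument, a type argument or a successor, it follows from the definitions. If $E=E_1[\iter\,B\,M\,N\,[\,]]$, the induction hypothesis gives $E^\dagger[q]=\bind_\iota\,q\,(\lambda n.E_1^\dagger[\iter\,B^\dagger M^\dagger N^\dagger n])$ for all $q$, and we conclude by associativity of $\bind_\iota$.

This last equation, with $q=\underline n^\dagger$, shows that an iterator step does not change the translation of a state. The same holds for the two $\beta$-steps, by commutation with substitution. Since $p=\bind_\iota\,p\,(\lambda nk.k\,n)$, equation~\eqref{Commute} also gives, for a hole of type $\iota$:
\begin{equation}\label{Call}
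E^\dagger[p]\,k=p\,(\lambda v.E^\dagger[\lambda k'.k'\,v]\,k)
\end{equation}

Given $G$ and $H$, we define $\Psi:R\to R$ and two further terms, with powers denoting iteration and $0_R$ the zero of type $R$:
\begin{gather*}
\Psi\,f\,s=\begin{cases}G\,s&\text{if }Y'\hat s<|s|\\H\,s\,(\lambda x.f(s*x))&\text{otherwise}\end{cases}\\
\mathtt{get}\,n\,k=\Psi^{n+1}\bigl(\lambda u.k\,(\hat u\,n)\,u\bigr)\qquad k_0\,v=\Psi^{v+2}\,0_R
\end{gather*}
We translate a variable $\alpha:\iota\to\iota$ by $\alpha^\dagger=\lambda p.\bind_\iota\,p\,\mathtt{get}$, and we put $\Phi=\lambda GH.(Y'\alpha)^\dagger\,k_0$.

Let $F=\br\,Y\,G\,H$, so that $\Psi F=F$. We say that $f:R$ is \emph{correct above} $s$ if it agrees with $F$ on $s$ and all its extensions. The value $\Psi f\,u$ depends only on the values $f(u*x)$. So if $f$ agrees with $F$ on the extensions of $s$ of length greater than $n$, then $\Psi^{n+1}f$ is correct above $s$. This has two consequences:
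\begin{itemize}
\item[(a)] $\mathtt{get}\,n\,k$ is correct above $s$ if $k\,(\hat u\,n)$ is correct above $u$ for every extension $u$ of $s$ with $|u|>n$.
\item[(b)] $k_0\,v$ is correct above $s$ if $Y'\hat u=v$ for all extensions $u$ of $s$. Indeed, $\Psi\,0_R$ and $F$ then both agree with $G$ on the extensions of length greater than $v$.
\end{itemize}

Let $Q\in W$ be a state with no free variable other than $\alpha$. We say that $u$ \emph{forces} $Q=v$ if $Q$ has value $v$ for every $\alpha$ in the model that extends $u$. We prove the following by well-founded induction on $Q$: if $k\,v$ is correct above $u$ whenever $u$ extends $s$ and forces $Q=v$, then $Q^\dagger k$ is correct above $s$.
\begin{itemize}
\item If $Q=\underline n$, then $Q^\dagger k=k\,n$ and $s$ forces $Q=n$.
\item A reducible state has the same value and the same translation as its reduct.
\item If $Q=E[\alpha\,N]$, then~\eqref{Call} gives $Q^\dagger k=N^\dagger k'$, where $k'\,n=\mathtt{get}\,n\,(\lambda v.E[\underline v]^\dagger k)$. By the induction hypothesis for $N$, it suffices to show that $k'\,n$ is correct above $u$ when $u$ extends $s$ and forces $N=n$. By (a), it suffices to show that $E[\underline v]^\dagger k$ is correct above $u'$ when $u'$ extends $u$, $|u'|>n$ and $v=\widehat{u'}\,n$. The states $Q$ and $E[\underline v]$ have the same value for every $\alpha$ extending $u'$. The induction hypothesis for $E[\underline v]$ at $u'$ therefore applies.
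\end{itemize}
The state $Y'\alpha$ is in $W$ by lemma~\ref{WellFounded}, and $k_0$ satisfies the hypothesis by (b). Taking the empty sequence for $s$ gives $\Phi\,G\,H=F$.
\end{proof}

Lemmas~\ref{Forward} and~\ref{Backward} together identify the functionals of system F inside system $\sB$:
\begin{thm}\label{Image}
At every simple type, the following classes of closed terms define the same functionals up to $\approx$:
\begin{enumerate}
\item the terms of $\sF$;
\item the terms $t\,(\br_{\iota,\tau}\,Y)$, where $t$ is a closed term of $\sT$ and $Y$ is a closed term of $\sB$.
\end{enumerate}
In particular, every functional of finite type definable in system F is definable by Spector's bar recursion.
\end{thm}
By the example of Barendsen and Bezem~\cite{BarendsenBezem}, this last inclusion is strict at level three.

\end{document}
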